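\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\mypara}[1]{\medskip\noindent{\sffamily\bfseries #1}}
\newcommand{\mysmallpara}[1]{\medskip\noindent\emph{#1}}
\newcommand{\ig}{\mathcal{G}^{\times}}
\newcommand{\sep}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\mathrm{dist}}

\title{Optimal Clique-Based Separators for\\ Pseudo-Disks and Geodesic Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique-based separator of a graph is a collection $\sep$ of disjoint cliques that together form a balanced separator. Its size is $|\sep|$ and its weight is $\sum_{C\in\sep}\log(|C|+1)$. De~Berg, Kisfaludi-Bak, Monemizadeh and Theocharous obtained size $O(n^{2/3})$ and weight $O(n^{2/3}\log n)$ for $n$ pseudo-disks. Aronov, De~Berg and Theocharous obtained size $O(n^{3/4+\varepsilon})$ for $n$ geodesic disks in a polygon with holes. We determine the optimal bounds for both classes.
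\begin{itemize}
\item Both classes have clique-based separators of size $O(\sqrt n)$, and clique-based separators of weight $O(\sqrt{n\log n})$. They can be computed in polynomial time.
\item Both bounds are tight, and they cannot always be met by the same separator. We find the optimal trade-off between size and weight.
\item More generally, for fixed $t$, a string graph with independence number $\alpha$ and no induced $K_{t,t}$ has a balanced separator of independence number $O(\sqrt\alpha)$.
\end{itemize}
We obtain a $2^{O(\sqrt{n\log n})}$ algorithm for \textsc{Maximum Independent Set} in the two classes. We also show that every string graph has a balanced separator made of $O(\sqrt n)$ stars.
\end{abstract}

\section{Introduction}

By the Planar Separator Theorem of Lipton and Tarjan~\cite{LT79}, deleting $O(\sqrt n)$ suitable nodes from an $n$-node planar graph leaves no component with more than $2n/3$ nodes. A node set whose deletion has this effect is called a \emph{balanced separator}. String graphs, the intersection graphs of curves in the plane, have balanced separators with $O(\sqrt m)$ nodes, where $m$ is the number of arcs~\cite{Lee,DRSW}. For dense graphs this bound says nothing, and even unit disks can form a complete graph.

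Many algorithms, however, can process a clique almost as cheaply as a single node. This led De~Berg \emph{et al.}~\cite{BBKMZ} to \emph{clique-based separators}: collections $\sep$ of disjoint cliques whose union is a balanced separator. The \emph{size} of $\sep$ is the number of cliques, and its \emph{weight} is $\sum_{C\in\sep}\log(|C|+1)$. (Logarithms are to base~2.) They achieved weight $O(\sqrt n)$ for convex fat objects in the plane. De~Berg, Kisfaludi-Bak, Monemizadeh and Theocharous~\cite{BKMT} then studied objects that need not be fat. They found tight bounds for map graphs and for visibility-restricted unit-disk graphs, but polynomial gaps remained for the following two classes.

\mysmallpara{Pseudo-disk graphs.}
Pseudo-disks are Jordan regions whose boundaries pairwise cross at most twice; as usual we take them to be in general position. The bounds in~\cite{BKMT} are $O(n^{2/3})$ for the size and $O(n^{2/3}\log n)$ for the weight. For polygonal pseudo-disks with $O(n)$ vertices in total they are $O(\sqrt n)$ and $O(\sqrt n\log n)$. That paper asks whether pseudo-disks resemble fat objects closely enough to allow better bounds.

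\mysmallpara{Geodesic-disk graphs.}
A geodesic disk is a closed ball in the shortest-path metric of a polygon. For simple polygons,~\cite{BKMT} gives the same bounds as for general pseudo-disks, and asks both for an improvement and for an extension to polygons with holes. Aronov, De~Berg and Theocharous~\cite{ABT} provided the extension, with size $O(n^{3/4+\varepsilon})$.

\medskip
To our knowledge these are the best previous upper bounds. The known lower bound was $\Omega(\sqrt n)$, which comes from the grid.

\mypara{Our results: tight separator theorems.}
We write $\ig(F)$ for the intersection graph of a family $F$ of $n$ objects, and $\alpha(F)$ for its independence number. The following table summarizes the results for the classes above.
\begin{center}
\small
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{previous bounds~\cite{BKMT,ABT}} & \multicolumn{2}{c}{this paper}\\
 & size & weight & size & weight\\ \hline
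pseudo-disks & $O(n^{2/3})$ & $O(n^{2/3}\log n)$ & $\Theta(\sqrt n)$ & $\Theta(\sqrt{n\log n})$\\
\quad with $O(n)$ vertices & $O(\sqrt n)$ & $O(\sqrt n\log n)$ & $\Theta(\sqrt n)$ & $\Theta(\sqrt{n\log n})$\\
geodesic disks, with holes & $O(n^{3/4+\varepsilon})$ & $O(n^{3/4+\varepsilon})$ & $\Theta(\sqrt n)$ & $\Theta(\sqrt{n\log n})$\\
geodesic disks, no holes & $O(n^{2/3})$ & $O(n^{2/3}\log n)$ & $\Theta(\sqrt n)$ & $O(\sqrt{n\log n})$
\end{tabular}
\end{center}

Section~\ref{sec:cycle} shows that a cover of a planar graph by connected sets, at most $N$ of which are pairwise disjoint, yields a separator contained in $O(\sqrt N)$ of the sets.

Section~\ref{sec:size} constructs such a cover for any string graph with no induced $K_{t,t}$. The result is a separator consisting of $O(\sqrt{\alpha(F)})$ subfamilies, each of constant independence number.

Section~\ref{sec:weight} adapts the cover to the clique sizes. For every $1\le\lambda\le\log(n+1)$ it gives size $O(\sqrt{\lambda n})$ together with weight $O(\sqrt{n/\lambda}\,\log n)$.

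Section~\ref{sec:geometry} applies these theorems to pseudo-disks and geodesic disks and proves that the whole trade-off is optimal. In particular, the $O(\sqrt n)$ weight bound for fat objects is false for pseudo-disks.

\mypara{Applications.}
In Section~\ref{sec:applications} we solve \textsc{Maximum Independent Set} for both classes in $2^{O(\sqrt{n\log n})}$ time. The algorithm of Marx and Pilipczuk~\cite{MP}, which is more general, gives $2^{O(\sqrt n\log n)}$.

We also prove that string graphs with no induced $K_{t,t}$ have tree-independence number $O(\sqrt{\alpha})$. Munaro~\cite{Mun} characterized the hereditary classes in which this parameter is $O(n^{1-\varepsilon})$ for some $\varepsilon>0$. Chudnovsky \emph{et al.}~\cite{CCEL} proved a bound of $\sqrt n\log^{O(1)}n$ when $K_{t,t}$ is excluded as an induced \emph{minor}, a condition that unit-disk graphs do not satisfy.

Finally we consider the star-based separators of De~Berg, Jansen and Lamme~\cite{BJL}. Filtser, Karol, Le and Lehner~\cite{FKLL} showed that $O(\sqrt{n\log n})$ stars suffice in any class that excludes an induced minor. The conjectured bound is $O(\sqrt n)$, and we prove it for string graphs.

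\mypara{Earlier ideas that we use.}
Lemma~\ref{le:cycle} adapts the extremal-cycle proof of the Planar Separator Theorem by Alon, Seymour and Thomas~\cite{AST}. Lemma~\ref{le:lengths} follows Matou\v sek's argument with flows and crossings~\cite{Mat}; fractional separators have been used for tree-independence number by Chudnovsky, E~S and Lokshtanov~\cite{CEL}. Lemmas~\ref{le:weak} and~\ref{le:patches} use ball growing~\cite{PRS} and recursive separation~\cite{LT80}, with independence number in place of cardinality. Lemma~\ref{le:patches} can be seen as an extension of Pinchasi's theorem on small pseudo-disks~\cite{Pin}, whose relevance was suggested in~\cite{BKMT}. Lemma~\ref{le:protrusion} is a variant of the protrusion decompositions of Bodlaender \emph{et al.}~\cite{meta}.

\section{From covers to separators}\label{sec:cycle}

A node set is \emph{connected} if it is non-empty and induces a connected subgraph. String graphs are exactly the intersection graphs of connected node sets in planar graphs; see~\cite{Lee}. Until Section~\ref{sec:geometry} an \emph{object} will therefore be a connected node set in a planar graph $H$, the \emph{host}. A family may contain the same object several times. Adding nodes and arcs to $H$ does not change $\ig(F)$, so we assume that $H$ is a plane triangulation. For $X\subseteq V(H)$ we define
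\[
F[X]:=\{f\in F: f\cap X\ne\emptyset\}.
\]

We need the Hex Lemma in the following standard form. Suppose the boundary cycle of a triangulated disk is partitioned into four consecutive paths $Z_1,\dots,Z_4$. If a node set avoids $Z_1\cup Z_3$ and meets every path from $Z_1$ to $Z_3$, then it contains a path from $Z_2$ to $Z_4$.

\begin{lemma}\label{le:cycle}
Let the nodes of $H$ have non-negative costs that sum to~$1$. Let $\X$ be a collection of connected sets that covers $V(H)$ and has no $N+1$ pairwise disjoint members. Then $H$ has a cycle that has cost at most $2/3$ strictly on either side, and whose nodes are covered by at most $12\sqrt N+24$ members of $\X$. Given $N$, the cycle and these members can be found in polynomial time.
\end{lemma}

\begin{proof}
Set $q:=\lfloor\sqrt N\rfloor+1$ and $m:=3q+3$. A \emph{link} is a path whose nodes lie in a single member of $\X$. Single nodes are links, and so are subpaths of links. Call a cycle \emph{short} if its nodes can be partitioned into at most $4m$ subpaths that are links. The outer triangle is short and has cost~$0$ outside. Among the short cycles with cost at most $2/3$ strictly outside, let $Z$ enclose the fewest faces. Fix a partition of $Z$ into $L\le4m$ links. Call a node \emph{inner} if it lies strictly inside $Z$. It suffices to show that the inner nodes have total cost at most $2/3$, so suppose they do not.

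Consider a path that joins two nodes of $Z$ and otherwise runs strictly inside $Z$. It forms two cycles with $Z$, and
\begin{equation}\label{eq:short}
\text{these two cycles are not both short.}
\end{equation}
Indeed, one of them has cost more than $1/3$ on or inside it, and if it were short it would be a better choice than $Z$.

We first show that $L\ge4m-1$. Let $xy$ be an arc of $Z$ and let $xyz$ be the face inside $Z$ incident to it. If $z$ is inner, the path $xzy$ forms a triangle and a cycle with at most $L+2$ links. Otherwise $xz$ or $yz$ is a chord, since $Z$ has inner nodes and so does not bound this face. The chord forms two cycles with at most $L+1$ links each. In both cases~\eqref{eq:short} gives $L\ge4m-1$. We can thus group the links into four consecutive sides $Z_1,\dots,Z_4$ with at least $m-1$ links each.

Let $\Delta$ be the part of $H$ on or inside $Z$. Obtain $\Delta^*$ from $\Delta$ by joining any two nodes that lie on a common link consisting of inner nodes. For $x,y\in Z$, let $k(x,y)$ be the distance between their links in the cyclic order of the $L$ links. We claim that
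\begin{equation}\label{eq:isometric}
\dist_{\Delta^*}(x,y)\ge k(x,y).
\end{equation}
Since $k$ satisfies the triangle inequality, it is enough to consider a path of length $\ell$ in $\Delta^*$ from $x$ to $y$ whose other nodes are inner. Suppose that $\ell<k(x,y)$; then the path is not an arc of $Z$. Expanding its added arcs into links gives a walk in $\Delta$ whose interior consists of $\ell-1$ links of inner nodes. Cutting out closed subwalks turns it into a path without increasing the number of links. Each of the two portions of $Z$ between $x$ and $y$ consists of at most $L-k(x,y)+1$ links. Hence both resulting cycles are short, contradicting~\eqref{eq:short}. This proves~\eqref{eq:isometric}.

Let $d_1(v)$ and $d_2(v)$ be the distances in $\Delta^*$ from $v$ to $Z_1$ and to $Z_2$. By~\eqref{eq:isometric}, $d_1\ge m$ on $Z_3$ and $d_2\ge m$ on $Z_4$. For $1\le i\le q$, the nodes with $d_1=3i$ separate $Z_1$ from $Z_3$ in $\Delta$, so they contain a path from $Z_2$ to $Z_4$. Along this path $d_2$ takes every value from $0$ to $m$. Thus for all $1\le i,j\le q$ there is a node $v_{ij}$ with $d_1(v_{ij})=3i$ and $d_2(v_{ij})=3j$. In $\Delta^*$, these nodes have distance at least~$3$ from each other and from $Z$.

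Choose $X_{ij}\in\X$ containing $v_{ij}$. If $X_{ij}$ met $Z$, then following a path in $X_{ij}$ from $v_{ij}$ to its first node on $Z$ would show that $v_{ij}$ is within distance~$2$ of $Z$. So all nodes of $X_{ij}$ are inner, and therefore within distance~$1$ of $v_{ij}$. The $q^2>N$ sets $X_{ij}$ are then pairwise disjoint, a contradiction.

The algorithm starts from the outer triangle and maintains a cycle with a partition into links. While the inner cost exceeds $2/3$, the argument above supplies a path violating~\eqref{eq:short}, either from a face or by breadth-first search in $\Delta^*$. Each such path lets us decrease the number of enclosed faces.
\end{proof}

Suppose now that the objects in $F$ have non-negative costs summing to~$1$. From here on, a \emph{balanced separator} is a set $S\subseteq F$ such that every component of $\ig(F\setminus S)$ has cost at most $2/3$. Uniform costs give the earlier definition. Move the cost of each object to one of its nodes and apply Lemma~\ref{le:cycle}. An object that avoids the cycle lies strictly on one side of it, so we obtain the following.

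\begin{corollary}\label{co:cover}
Let $\X$ and $N$ be as in Lemma~\ref{le:cycle}. For any costs on $F$, there is a balanced separator that is the union of at most $12\sqrt N+24$ families $F[X]$ with $X\in\X$.
\end{corollary}

\section{String graphs without large induced bicliques}\label{sec:size}

In this section and the next, $t$ is fixed and $\ig(F)$ has no induced $K_{t,t}$. Constants may depend on $t$. We will cover $V(H)$ by paths $\pi$ with $\alpha(F[\pi])=O(1)$ that all end in a set of $O(\alpha(F))$ nodes. This takes three steps. We prove a separator theorem with a suboptimal exponent, we use it to break most of $F$ into small isolated groups, and we assemble these groups into a partition of the host.

Two known facts are needed.
\begin{itemize}
\item Fox and Pach~\cite{FP} proved that an $n$-node string graph with no $K_{t,t}$ subgraph has $O(n)$ arcs. In a bipartite graph every $K_{t,t}$ subgraph is induced. Hence there is a constant $c_1$ such that, for any two independent sets $J,J'\subseteq F$, at most $c_1\alpha(F)$ pairs $(f,g)\in J\times J'$ satisfy $f\cap g\neq\emptyset$.
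\item Under any continuous map of $K_5$ or $K_{3,3}$ to the plane, two arcs without a common endpoint have intersecting images. This is the van Kampen--Flores Theorem; see~\cite{MatBU}.
\end{itemize}

\mypara{Step 1: A weak separator.}
Given lengths $x\colon F\to\mathbb R_{\ge0}$, write $x(J):=\sum_{f\in J}x(f)$. Let $\dist_x(f,g)$ be the minimum total length of the objects on a path from $f$ to $g$ in $\ig(F)$, including both ends. It is $\infty$ if there is no such path.

\begin{lemma}\label{le:lengths}
Let $\emptyset\ne I\subseteq F$ and $\Lambda:=\sqrt{c_1\alpha(F)}$. There are lengths $x$ such that $x(J)\le\Lambda$ for every independent set $J$, and the average of $\min(1,\dist_x(f,g))$ over $(f,g)\in I\times I$ is at least $1/20$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the polytope of all $x\ge0$ with $x(J)\le\Lambda$ for every independent set $J$. A \emph{routing} assigns to each pair in $I\times I$ a probability distribution on the paths joining the pair and an extra outcome ``fail''. Pick a uniformly random pair and route it. The \emph{payoff} is the expected $x$-length of the outcome, where failure counts as~$1$. The payoff is affine in $x$ and in the routing, and its minimum over all routings is the average in the lemma.

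Suppose the lemma is false. By the minimax theorem, a single routing has payoff less than $1/20$ for all $x\in\mathcal P$. It fails with probability less than $1/20$. Let $y(f)$ be the probability that its random path contains $f$. Then $\sum_f x(f)y(f)\le1/20$ for all $x\in\mathcal P$. By linear-programming duality there are numbers $z_J\ge0$, one for each independent set $J$, such that $y(f)\le\sum_{J\ni f}z_J$ for all $f$ and $\sum_Jz_J\le1/(20\Lambda)$. Let $\rho$ be the probability that two independent trials both give paths, and that an object on the first path intersects an object on the second. Then
\[
\rho\ \le\sum_{f\cap g\ne\emptyset}y(f)y(g)\ \le\ \sum_{J,J'}z_Jz_{J'}\cdot c_1\alpha(F)\ \le\ \frac1{400}.
\]

On the other hand, pick $f_1,\dots,f_5\in I$ uniformly and independently, and route the ten pairs $(f_i,f_j)$ with $i<j$ independently. With probability at least $1/2$ none of them fails. In that case choose a node in each $f_i$, and join each pair of chosen nodes by a walk in $H$ inside the union of the objects on the corresponding path. This maps $K_5$ to the plane, so the walks for some two disjoint index pairs share a node. There are $15$ ways to choose two disjoint index pairs, and each gives two independent trials. Hence $\rho\ge1/30$, a contradiction.
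\end{proof}

\begin{lemma}\label{le:weak}
There is a constant $\gamma>0$ with the following property. If $a:=\alpha(F)$ is large enough, then $F$ has a partition into $A,S,B$ such that no object in $A$ intersects an object in $B$, $\alpha(S)\le a^{4/5}$, and $\alpha(A),\alpha(B)\ge\gamma a$.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set, take $x$ from Lemma~\ref{le:lengths}, and set $R:=\lceil|I|^{1/4}\rceil$. Let $S_1$ be the set of objects of length more than $1/(100(2R+1))$. Then $\alpha(S_1)\le100(2R+1)\Lambda=O(a^{3/4})$.

We split $F\setminus S_1$ into a set $S_2$ and a number of \emph{blocks}. Pick a remaining object, and let $B_j$ be the set of objects within $j$ hops of it in the remaining graph. Define $\eta$ by $(1+\eta)^{\lfloor R/2\rfloor}=a$, so that $\eta=O((\log a)/R)$. Since $\alpha(B_0)=1$, there is an even $j$ with $2\le j\le R$ and $\alpha(B_j)\le(1+\eta)\alpha(B_{j-2})$. No arc joins $B_{j-2}$ to $B_j\setminus B_{j-1}$, so
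\begin{equation}\label{eq:layer}
\alpha(B_j\setminus B_{j-1})\le\alpha(B_j)-\alpha(B_{j-2})\le\eta\,\alpha(B_{j-1}).
\end{equation}
Make $B_{j-1}$ a block, put $B_j\setminus B_{j-1}$ into $S_2$, remove $B_j$, and repeat. No arc joins two blocks, so their independence numbers sum to at most $a$, and $\alpha(S_2)\le\eta a$. Thus $S:=S_1\cup S_2$ has $\alpha(S)=O(a^{3/4}\log a)$. For large $a$ we get $\alpha(S)\le a^{4/5}\le|I|/200$.

Any two objects in the same block have $\dist_x\le1/100$. So every block contains fewer than $0.99|I|$ members of $I$, since otherwise the average in Lemma~\ref{le:lengths} would be at most $0.03$. If some block contains at least $|I|/200$ members of $I$, let $A$ be that block. Otherwise add blocks to $A$ until it first contains that many. In both cases the union $B$ of the other blocks also contains at least $|I|/200$ members of $I$. We can take $\gamma=1/200$.
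\end{proof}

\mypara{Step 2: Creating patches.}
For $F'\subseteq F$, call the components of $\ig(F\setminus F')$ \emph{clusters}. The union of the objects in a cluster is its \emph{patch}. Patches are connected and pairwise disjoint. Each contains an object, so there are at most $\alpha(F)$ of them.

\begin{lemma}\label{le:patches}
There is a constant $K$ such that every $F$ has a subfamily $F'$ with $\alpha(F')\le\alpha(F)/4$ for which every patch $Y$ satisfies $\alpha(F[Y])\le K$. Such a subfamily can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $K$ be sufficiently large. If $\alpha(F)\le K$, take $F':=\emptyset$. Otherwise take $A,S,B$ from Lemma~\ref{le:weak}, recurse on $A\cup S$ and on $B\cup S$, and let $F'$ be the union of $S$ and the two resulting subfamilies. A cluster of $F$ lies in $A$ or in $B$, say in $A$. It is contained in a cluster of the call on $A\cup S$, and all objects meeting its patch belong to $A\cup S$. The bound on $\alpha(F[Y])$ follows by induction.

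Let $g(a):=a/4-a^{9/10}$. For large $K$ this function is non-negative and increasing on $[\gamma K,\infty)$, with slope at most $1/4$. We show by induction that $\alpha(F')\le g(a)$ whenever $a:=\alpha(F)\ge\gamma K$. This is clear for $a\le K$. For $a>K$, put $b_1:=\alpha(A)$ and $b_2:=a-b_1\ge\alpha(B)$; both lie in $[\gamma a,(1-\gamma)a]$. The family in the $i$-th recursive call has independence number at least $\gamma a$ and at most $b_i+a^{4/5}\le(1-\gamma/2)a$. By induction and the concavity of $b\mapsto b^{9/10}$,
\[
\alpha(F')\le g(b_1)+g(b_2)+\tfrac32a^{4/5}
\le g(a)-\bigl(\gamma^{9/10}+(1-\gamma)^{9/10}-1\bigr)a^{9/10}+\tfrac32a^{4/5}.
\]
For large $K$ this is at most $g(a)$. This proves that $F'$ exists.

For the algorithm, let $k$ be the constant just obtained. A non-empty family has at least one cluster, so it has an object whose closed neighborhood has independence number at most $k$. By brute force we can therefore order $F$ in polynomial time so that $\alpha(N^+(f))\le k$ for all $f$, where $N^+(f)$ consists of $f$ and its later neighbors. For any $E\subseteq F$, the greedy algorithm along this order finds an independent set $I_E\subseteq E$ with $E\subseteq\bigcup_{f\in I_E}N^+(f)$. Hence $|I_E|\ge\alpha(E)/k$. We make three changes to Step~1.
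\begin{itemize}
\item We take $I:=I_F$. This replaces $\gamma$ by $1/(200k)$.
\item We let $\mathcal P$ consist of the vectors $\sum_fz_f\mathbf 1_{N^+(f)}$ with $z\ge0$ and $\sum_fz_f\le\sqrt{|I|}$. These satisfy $x(J)\le k\sqrt{\alpha(F)}$ for every independent set $J$. In the proof of Lemma~\ref{le:lengths} we now get $y(N^+(f))\le\mu:=1/(20\sqrt{|I|})$ for all $f$. Thus $\rho\le2\sum_fy(f)\,y(N^+(f))\le2\mu\,y(F)\le2\mu^2|I|=1/200$, which is still a contradiction. The best $x\in\mathcal P$ is found by a linear program of polynomial size, using the usual shortest-path constraints.
\item We choose $1\le j\le R$ to minimize $|I_{B_j\setminus B_{j-1}}|/|I_{B_{j-1}}|$. Then $\alpha(B_j\setminus B_{j-1})\le k^2\eta\,\alpha(B_{j-1})$, which replaces~\eqref{eq:layer}.
\end{itemize}
Only constants are affected, so the recursion above works with a larger $K$. It is binary and has depth $O(\log n)$, so it takes polynomial time.
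\end{proof}

\mypara{Step 3: Tiling the host.}
An \emph{$F$-tiling} of a set $W\subseteq V(H)$ is a partition of $W$ into connected sets $T$, called \emph{tiles}, with $\alpha(F[T])\le K$. Two tiles are adjacent if an arc of $H$ joins them. This defines the \emph{tile graph}, which is planar, and distances between tiles refer to this graph. We want a tiling of $V(H)$ in which every tile is close to one of $O(\alpha(F))$ marked tiles.

Let $F'$ be given by Lemma~\ref{le:patches}, and suppose we have an $F'$-tiling of $W$. To \emph{overlay} the patches is to form a new partition of $W$ with two kinds of parts. The \emph{fresh} parts are the components of $Y\cap W$, for all patches $Y$. The other parts are the components that remain of each old tile when all patches are removed.

\begin{observation}\label{ob:overlay}
The overlay is an $F$-tiling of $W$. Suppose that some old tiles are called targets, and that every old tile is within distance $r$ of a target. Then every new tile is within distance $r+1$ of a fresh tile or of a target that meets no patch.
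\end{observation}

\begin{proof}
A fresh part lies in a patch. Any other part lies in an old tile and meets no object of $F\setminus F'$. So all parts are tiles for $F$.

If an old tile meets a patch, then each of its remnants is adjacent to a fresh tile, because the old tile is connected. From any other old tile, follow a path of length at most $r$ to a target. Either no tile on this path meets a patch, or within $r$ steps we reach a fresh tile or a remnant of the first tile that does.
\end{proof}

Repeated overlays give only a logarithmic bound on the distances. This is already useful in a region that meets few disjoint objects. Call a tile in a tiling of $W$ a \emph{border tile} if it has a neighbor in $V(H)\setminus W$.

\begin{lemma}\label{le:local}
Suppose that $W\subsetneq V(H)$ contains no object of $F$ and that $\alpha(F[W])<4^h$ for an integer $h\ge 0$. Then $W$ has an $F$-tiling in which every tile is within distance $h$ of a border tile.
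\end{lemma}

\begin{proof}
We may replace $F$ by $F[W]$. If $h=0$ then $F$ is empty and we take the components of $W$, which are all border tiles. Otherwise apply Lemma~\ref{le:patches}, tile $W$ for $F'$ by induction, and overlay the patches. Each patch is connected, and it is not contained in $W$ because it contains an object. So every fresh tile is a border tile. Now use Observation~\ref{ob:overlay} with the old border tiles as targets.
\end{proof}

The next lemma will cut the host into regions of this kind.

\begin{lemma}\label{le:protrusion}
Let $\Gamma$ be a planar graph in which every node is within distance $R$ of a non-empty node set $Q$. Let $\mathcal O$ be a collection of connected node sets with no $\nu+1$ pairwise disjoint members. Then there is a non-empty set $U$ of at most $12(R+1)(|Q|+\nu)$ nodes such that $U$ meets every member of $\mathcal O$, and every component of $\Gamma-U$ has at most $6(R+1)$ neighbors in $U$.
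\end{lemma}

\begin{proof}
We may assume that $\Gamma$ has at least four nodes. Adding arcs preserves the hypotheses and only strengthens the conclusion, so let $\Gamma$ be a triangulation. Take a breadth-first forest with root set $Q$. Let $\D$ be the graph on the faces of $\Gamma$ in which two faces are adjacent if they share an arc outside the forest. Then $\D$ is connected, and by Euler's formula it consists of a spanning tree $\D_0$ and $|Q|-1$ further arcs. The \emph{bag} of a face is the union of the forest paths from its three corners to their roots. It has at most $3(R+1)$ nodes.

For a node $v$, let $\D(v)$ be the set of faces whose bag contains $v$. These are the faces incident to the subtree rooted at $v$. A closed walk around this subtree visits all of them and crosses the forest at most once, at the arc from $v$ to its parent. Hence $\D(v)$ is connected in $\D$. Adjacent nodes lie on a common face, so $\D(X):=\bigcup_{v\in X}\D(v)$ is connected for every connected set $X$.

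Root $\D_0$ arbitrarily, and let $\Sigma_0$ consist of its root and the endpoints of the $|Q|-1$ further arcs. The sets $\D(X)$ with $X\in\mathcal O$ that avoid $\Sigma_0$ are subtrees of $\D_0$, and at most $\nu$ of them are pairwise disjoint. For subtrees of a tree the packing and hitting numbers are equal, so they are all met by a set $\Sigma_1$ of at most $\nu$ faces. Let $\Sigma$ be the closure of $\Sigma_0\cup\Sigma_1$ under lowest common ancestors. Then $|\Sigma|\le2(2|Q|+\nu)$, and every component of $\D-\Sigma=\D_0-\Sigma$ has at most two neighbors in $\Sigma$.

Let $U$ be the union of the bags of the faces in $\Sigma$. It has the stated size and meets every member of $\mathcal O$. If $W$ is a component of $\Gamma-U$, then $\D(W)$ lies in a single component $\D'$ of $\D-\Sigma$. For a neighbor $u\in U$ of $W$, the connected set $\D(u)$ meets both $\D'$ and $\Sigma$. So $u$ lies in the bag of one of the at most two neighbors of $\D'$.
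\end{proof}

We now alternate between two operations. A sequence of $r$ overlays increases distances by $r$, while the independence number grows by a factor of at least $4^r$. Lemmas~\ref{le:local} and~\ref{le:protrusion} then bring the distances back down, and they multiply the number of marked tiles by only $O(r)$.

\begin{lemma}\label{le:tiling}
There are constants $r$ and $c_2$ such that $V(H)$ has an $F$-tiling with at most $\max(1,c_2\alpha(F))$ marked tiles in which every tile is within distance $r$ of a marked tile.
\end{lemma}

\begin{proof}
Choose an integer $r$ with $4^{r-1}>6(2r+1)K$, and set $c_2:=80(2r+1)$. We use induction on $a:=\alpha(F)$. If $a=0$, take the single tile $V(H)$.

Otherwise apply Lemma~\ref{le:patches} $r$ times to get $F=F^0\supseteq\dots\supseteq F^r$ with $\alpha(F^i)\le a/4^i$. Take the tiling for $F^r$ given by induction. Overlay the patches of $F^{r-1},\dots,F^0$ in turn. Each time, mark the fresh tiles and keep the marks of the tiles that meet no patch. By Observation~\ref{ob:overlay} we obtain an $F$-tiling in which every tile is within distance $2r$ of the set $Q$ of marked tiles. Moreover,
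\[
|Q|\le1+c_2a/4^r+4a/3 .
\]

Apply Lemma~\ref{le:protrusion} to the tile graph with $R=2r$. For each object, $\mathcal O$ contains the set of tiles that it meets, so we can take $\nu=a$. Since $4^r\ge24(2r+1)$, the resulting set $U$ of tiles satisfies
\[
|U|\le12(2r+1)\bigl(c_2a/4^r+10a/3\bigr)\le c_2a/2+40(2r+1)a=c_2a .
\]
Keep the tiles in $U$ and make them the only marked tiles.

Let $W$ be the union of the tiles in a component of the tile graph minus $U$. Every object meets a tile in $U$. Hence $W$ contains no object, and every object meeting $W$ also meets one of the at most $6(2r+1)$ tiles adjacent to $W$. It follows that $\alpha(F[W])\le6(2r+1)K<4^{r-1}$. Retile each such $W$ using Lemma~\ref{le:local}. Every new tile is within distance $r-1$ of a border tile, and so within distance $r$ of $U$.
\end{proof}

Choose one node in each marked tile. Every node of $H$ can reach a chosen node by a path inside at most $r+1$ tiles. All constructions in Step~3 take polynomial time, so with $K_1:=(r+1)K$ we have proved the following.

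\begin{corollary}\label{co:paths}
In polynomial time one can compute a set $Q\subseteq V(H)$ with $|Q|\le\max(1,c_2\alpha(F))$ and, for every node $p$, a path $\pi(p)$ from $p$ to $Q$ with $\alpha(F[\pi(p)])\le K_1$.
\end{corollary}

At most $|Q|$ of the paths $\pi(p)$ are pairwise disjoint, so Corollary~\ref{co:cover} gives our first theorem.

\begin{theorem}\label{th:size}
Let $\ig(F)$ be a string graph with no induced $K_{t,t}$, where $t$ is fixed. For any costs on $F$, there is a balanced separator that is the union of $O(\sqrt{\alpha(F)})$ subfamilies of independence number $O(1)$. Given a host, it can be computed in polynomial time.
\end{theorem}

\section{Reducing the weight}\label{sec:weight}

Fix a non-decreasing function $\varphi$, on which constants may now also depend. We call $F$ \emph{coverable} if every $E\subseteq F$ can be partitioned into at most $\varphi(\alpha(E))$ cliques. For coverable families, Theorem~\ref{th:size} gives a clique-based separator of size $O(\sqrt n)$, and hence of weight $O(\sqrt n\log n)$.

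To improve the weight, fix $1\le\lambda\le\log(n+1)$ and define the \emph{capped weight} of a clique $C$ as $\min(\lambda,\log(|C|+1))$. We will construct a cover $\X$ with only $O(n/\lambda)$ pairwise disjoint members, such that each $F[X]$ can be partitioned into cliques of total capped weight $O(\lambda)$.

\mypara{Step 1: Sorting the objects into levels.}
Set $D:=\lceil\log\lambda\rceil$ and $M:=20K^2$. We construct families $F=F_0\supseteq\dots\supseteq F_D$. At level $d$, where $0\le d<D$, we apply Lemma~\ref{le:patches} to $F_d$ and \emph{accept} some of the resulting clusters, together with their patches. A patch accepted at level $d$ has \emph{value} $d+1$. A cluster is accepted if
\begin{enumerate}
\item[(i)] it has at most $M2^d$ objects, and
\item[(ii)] the accepted patches of lower levels that meet its patch have total value at most $M2^d$.
\end{enumerate}
We obtain $F_{d+1}$ from $F_d$ by removing the accepted clusters. Once all levels are done, we define the \emph{load} of a set $X\subseteq V(H)$ as the total value of the accepted patches that meet $X$.

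\begin{lemma}\label{le:levels}
We have $\alpha(F_d)\le n/2^d$ for $0\le d\le D$. The load of $V(H)$ is at most $4n$, the load of a single node is at most $2\lambda$, and the load of an accepted patch is $O(\lambda)$.
\end{lemma}

\begin{proof}
A patch $Y$ of level $e$ meets at most $K$ patches of any one level $d\ge e$. Indeed, each such patch contributes an object of $F_d\subseteq F_e$ that meets $Y$, and these objects are pairwise disjoint.

We prove the first claim by induction; suppose it holds up to $d$. Level $e\le d$ has at most $n/2^e$ patches, so the patches accepted at these levels have total value at most $\sum_{e\ge0}(e+1)n/2^e=4n$. At most $n/(M2^d)$ clusters of level $d$ violate~(i). By the previous paragraph, at most $4Kn/(M2^d)$ violate~(ii). Every cluster has independence number at most $K$, so
\[
\alpha(F_{d+1})\le\frac{\alpha(F_d)}4+\frac{5K^2n}{M2^d}\le\frac n{2^{d+1}} .
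\]
This proves the first claim and the bound on the load of $V(H)$.

A node lies in at most one patch per level, so its load is at most $D(D+1)/2\le2^D\le2\lambda$. An accepted patch of level $d$ receives load at most $M2^d\le M\lambda$ from lower levels, by~(ii). It receives load at most $K\cdot D(D+1)/2\le2K\lambda$ from the other levels.
\end{proof}

\mypara{Step 2: Constructing the cover.}
Apply Corollary~\ref{co:paths} to $F_D$. This gives a set $Q$ of $O(n/\lambda)$ nodes and paths $\pi(p)$ to $Q$. If $\pi(p)$ has load at most $\lambda$, we set $X_p:=\pi(p)$.

Otherwise we call $p$ \emph{far}, and we let $\sigma(p)$ be the shortest initial part of $\pi(p)$ whose load exceeds $\lambda$. Its load is at most $3\lambda$. Take a maximal set $Q^*$ of far nodes such that no accepted patch meets $\sigma(q)$ for two different $q\in Q^*$. Then $|Q^*|\le4n/\lambda$. By maximality, for every far node $p$ there are a node $q\in Q^*$ and an accepted patch $Y$ that meets both $\sigma(p)$ and $\sigma(q)$. (If $p\in Q^*$, take $q=p$.) We set
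\[
X_p:=\sigma(p)\cup Y\cup\sigma(q).
\]
In all cases $X_p$ is connected, contains $p$, and meets $Q\cup Q^*$. So $\X:=\{X_p:p\in V(H)\}$ covers the host, and only $O(n/\lambda)$ of its members can be pairwise disjoint.

\begin{lemma}\label{le:capped}
If $F$ is coverable, then each $F[X_p]$ can be partitioned into cliques of total capped weight $O(\lambda)$.
\end{lemma}

\begin{proof}
We have $\alpha(F_D[X_p])\le2K_1+K$. Thus $F_D[X_p]$ splits into $O(1)$ cliques, each of capped weight at most $\lambda$. Every other object in $F[X_p]$ belongs to an accepted cluster whose patch meets $X_p$. An accepted cluster of level $d$ splits into at most $\varphi(K)$ cliques with at most $M2^d$ objects each. These have total weight $O(d+1)$, which is proportional to the value of the patch. It remains to note that $X_p$ has load $O(\lambda)$, by Lemma~\ref{le:levels}.
\end{proof}

Corollary~\ref{co:cover} now gives a balanced separator covered by cliques of total capped weight $O(\lambda\sqrt{n/\lambda})=O(\sqrt{\lambda n})$. We make the cliques disjoint by deleting repeated objects. A non-empty clique has capped weight at least~$1$, and its weight is at most $\log(n+1)/\lambda$ times its capped weight. This proves the following theorem.

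\begin{theorem}\label{th:weight}
Let $F$ be a coverable family of $n\ge2$ objects such that $\ig(F)$ has no induced $K_{t,t}$, and let $1\le\lambda\le\log(n+1)$. For any costs on $F$, there is a clique-based separator of size $O(\sqrt{\lambda n})$ and weight $O(\sqrt{n/\lambda}\,\log n)$. Given a host, it can be computed in polynomial time, provided that the clique partitions of subfamilies of constant independence number can.
\end{theorem}

\section{Pseudo-disks and geodesic disks}\label{sec:geometry}

\mypara{The upper bound.}
We check that the previous theorems apply to both classes.

\begin{lemma}\label{le:classes}
Let $F$ be a family of pseudo-disks, or of geodesic disks in a polygon that may have holes. Then $\ig(F)$ has no induced $K_{3,3}$. Moreover, it has a host in which every subfamily $E$ can be pierced by $O(\alpha(E))$ nodes.
\end{lemma}

\begin{proof}
Note that among six objects inducing $K_{3,3}$, none contains another and no three have a common point.

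For pseudo-disks we take the dual graph of the arrangement as the host, and represent each pseudo-disk by the faces inside it. Both statements then follow from results of Chan and Har-Peled~\cite{CH}. They proved that the union of two independent sets of pseudo-disks, none containing another, has a planar intersection graph. They also proved that any family $E$ of pseudo-disks can be pierced by $O(\alpha(E))$ points.

Now consider geodesic disks with centers $q_i$ and radii $r_i$. Draw a shortest path between every two centers. The union of these paths is a finite plane graph $\Gamma$. We view it as a metric space, including the points on its arcs, with shortest-path metric $d$. Replace each disk by the closed ball in $\Gamma$ with the same center and radius. Before and after this change, two disks intersect if and only if $d(q_i,q_j)\le r_i+r_j$. Subdividing $\Gamma$ at the boundary points of the balls gives a host.

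Bousquet \emph{et al.}~\cite{balls} proved that for any family of balls in an unweighted planar graph, the piercing number is at most a constant times the packing number. To apply this, let $s$ be the number of arcs of $\Gamma$. Replace each arc of length $\ell$ by a path with $\lceil\ell/\varepsilon\rceil$ arcs, and each radius $r_i$ by $\lceil r_i/\varepsilon\rceil+s$. Intersecting balls still intersect, so the balls of $E$ are pierced by $O(\alpha(E))$ nodes. Letting $\varepsilon\to0$ and using compactness, we find $O(\alpha(E))$ points of $\Gamma$ that pierce the original balls. Each point can be moved to an endpoint of its arc in the host without leaving any ball.

Finally, suppose that six balls induce $K_{3,3}$. We use a standard argument with additively weighted distances; compare~\cite{balls,ABT}. Put $\delta_i(x):=d(q_i,x)-r_i$. For an intersecting pair $i,j$, take a shortest path $\pi_{ij}$ from $q_i$ to $q_j$. Neither ball contains the other, so $\pi_{ij}$ has a point $z$ with $\delta_i(z)=\delta_j(z)\le0$. Each of the other four balls $k$ has $\delta_k(z)>0$. For $x$ on $\pi_{ij}$ between $q_i$ and $z$ we get
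\[
\delta_k(x)\ge\delta_k(z)-d(x,z)>\delta_i(z)-d(x,z)=\delta_i(x),
\]
and symmetrically between $z$ and $q_j$. So $\min(\delta_i,\delta_j)<\delta_k$ everywhere on $\pi_{ij}$. It follows that the paths of two disjoint pairs cannot meet. This contradicts the van Kampen--Flores Theorem.
\end{proof}

Both classes are therefore coverable. A subfamily of constant independence number can be split into $O(1)$ cliques by trying all piercing sets of constant size. Theorems~\ref{th:size} and~\ref{th:weight} now give our main result.

\begin{theorem}\label{th:main}
Let $F$ be a family of $n\ge 2$ pseudo-disks, or of $n\ge2$ geodesic disks in a polygon that may have holes. Then $\ig(F)$ has
\begin{enumerate}
\item[(i)] a clique-based separator of size $O(\sqrt{\alpha(F)})$, and so of size $O(\sqrt n)$;
\item[(ii)] for each $1\le\lambda\le\log(n+1)$, a clique-based separator of size $O(\sqrt{\lambda n})$ and weight $O(\sqrt{n/\lambda}\,\log n)$;
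\item[(iii)] in particular, a clique-based separator of weight $O(\sqrt{n\log n})$.
\end{enumerate}
The constants are absolute. The separators can be computed in polynomial time from the arrangement of the pseudo-disks or, in the real RAM model, from the polygon, centers and radii.
\end{theorem}

\mypara{The lower bound.}
For positive integers $a$ and $b$ we define a graph $G_{a,b}$ with $(2a+1)b$ nodes. It consists of $a$ cliques $C_1,\dots,C_a$ with $b$ nodes each, and $b$ paths $u_{0,j},\dots,u_{a,j}$, where $1\le j\le b$. In addition, every node of $C_i$ is joined to $u_{i-1,j}$ and $u_{i,j}$ for all $j$.

To realize $G_{a,b}$ by pseudo-disks, represent $C_i$ by $b$ nested, slightly enlarged copies of the rectangle $[0,3b+3]\times[i-0.2,i+0.2]$. Represent $u_{i,j}$ by $[3j-w_i,3j+w_i]\times[i-0.1,i+1.1]$, where $w_i=1$ for even $i$ and $w_i=1/2$ for odd $i$. These rectangles have the required intersections, and any two of their boundaries cross at most twice.

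To realize $G_{a,b}$ by geodesic disks, take a grid with rows $0,\dots,a+1$ at spacing $7b$ and columns $1,\dots,b$ at spacing~$3$, and measure distances along the grid. Represent $u_{i,j}$ by a disk of radius $7b/2+1$ centered on column $j$, midway between rows $i$ and $i+1$. Represent $C_i$ by $b$ disks with radii very close to $3b$, centered where row $i$ meets column~$1$. The distance between two centers is strictly less than the sum of the radii for adjacent nodes of $G_{a,b}$, and strictly more for non-adjacent nodes. Hence we can widen the grid lines into narrow corridors, which gives a polygon with holes.

\begin{lemma}\label{le:lower}
Let $0<\delta<1$ and $\varepsilon:=(1-\delta)/2$. Let $\sep$ be a collection of disjoint cliques in $G_{a,b}$ whose removal leaves no component with more than a $\delta$-fraction of the nodes. Then $\sep$ has size at least $\varepsilon b$ or weight at least $\varepsilon a\log(b+1)$.
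\end{lemma}

\begin{proof}
Suppose that $|\sep|<\varepsilon b$. A clique meets at most one of the $b$ paths. So some path is untouched, and the touched paths contain less than an $\varepsilon$-fraction of all nodes. Every surviving node of $C_1\cup\dots\cup C_a$ is adjacent to every untouched path. If $\sep$ contained fewer than $\varepsilon ab$ nodes of $C_1\cup\dots\cup C_a$, these survivors and the untouched paths would form a connected subgraph with more than a $(1-2\varepsilon)$-fraction of all nodes. As $1-2\varepsilon=\delta$, this is impossible.

Each clique in $\sep$ meets at most one $C_i$, so it contains some number $s\le b$ of nodes from $C_1\cup\dots\cup C_a$. By concavity its weight is at least $\log(s+1)\ge(s/b)\log(b+1)$. Summing over $\sep$ gives weight at least $\varepsilon a\log(b+1)$.
\end{proof}

Let $a=\lceil n/b\rceil$, so that $G_{a,b}$ has $\Theta(n)$ nodes when $b\le n$. The weight of a separator is at least its size, so $b=\lceil\sqrt{n\log n}\,\rceil$ gives part~(i) of the next theorem. The choice $b=\lfloor c\sqrt{\lambda n}/\varepsilon\rfloor+1$ gives part~(ii).

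\begin{theorem}\label{th:lower}
The following holds for pseudo-disks, even if they are axis-parallel rectangles, and for geodesic disks in a polygon with holes. Fix a balance factor $\delta<1$ and a constant $c>0$, and let $n$ be large.
\begin{enumerate}
\item[(i)] There is a family of $\Theta(n)$ objects for which every clique-based separator has weight $\Omega(\sqrt{n\log n})$.
\item[(ii)] For each $1\le\lambda\le\log(n+1)$ there is a family of $\Theta(n)$ objects for which every clique-based separator of size at most $c\sqrt{\lambda n}$ has weight $\Omega(\sqrt{n/\lambda}\,\log n)$.
\end{enumerate}
\end{theorem}

\section{Applications}\label{sec:applications}

Our first application uses the divide-and-conquer algorithm of~\cite{BBKMZ,BKMT}.

\begin{corollary}
\textsc{Maximum Independent Set} can be solved in $2^{O(\sqrt{n\log n})}$ time for $n$ pseudo-disks, and for $n$ geodesic disks in a polygon with holes, if the input is given as in Theorem~\ref{th:main} and has polynomial size.
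\end{corollary}

\begin{proof}
Take the separator $\sep$ from Theorem~\ref{th:main}(iii). An independent set can meet it in at most $\prod_{C\in\sep}(|C|+1)=2^{O(\sqrt{n\log n})}$ ways. For each of them, delete the separator and the neighbors of the chosen objects, and recurse on the components. The sizes of the subproblems decrease geometrically, so the exponents sum to $O(\sqrt{n\log n})$.
\end{proof}

The \emph{tree-independence number} of a graph is the least $k$ such that the graph has a tree decomposition whose bags have independence number at most $k$. If for all costs there is a balanced separator of independence number at most $d$, then the tree-independence number is at most $7d$; see for instance~\cite{CCGMS}. Theorem~\ref{th:size} thus has the following consequence.

\begin{corollary}
For fixed $t$, a string graph with independence number $\alpha$ and no induced $K_{t,t}$ has tree-independence number $O(\sqrt\alpha)$.
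\end{corollary}

The bound is tight for grids. The hypothesis is needed, since $K_{s,s}$ is a string graph with tree-independence number $s$. Our last application holds for all string graphs. It settles the string-graph case of the conjecture on star-based separators stated in~\cite{FKLL}.

\begin{corollary}
Every string graph with independence number $\alpha$ has a balanced separator that can be partitioned into at most $12\sqrt\alpha+24$ stars, which need not be induced.
\end{corollary}

\begin{proof}
For each node $p$ of the host, take a shortest path from $p$ to a node that lies in some object $f_p$. Let $X_p$ be the union of this path and $f_p$. At most $\alpha$ of the sets $X_p$ are pairwise disjoint, and $F[X_p]$ is the closed neighborhood of $f_p$. By Corollary~\ref{co:cover}, the closed neighborhoods of at most $12\sqrt\alpha+24$ objects form a balanced separator. Use these objects as centers, and assign every other object of the separator to an adjacent center.
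\end{proof}

\section{Concluding Remarks}

We have determined, up to constant factors, the size and weight of clique-based separators for pseudo-disks and for geodesic disks in polygons with holes. We end with two questions.
\begin{itemize}
\item \textbf{Geodesic disks in a simple polygon.} Our lower bound uses holes. For simple polygons the optimal weight lies between $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$, and we do not know where.
\item \textbf{Other hosts.} Does Theorem~\ref{th:size} hold when the host only excludes a fixed minor? Lemma~\ref{le:protrusion} fails for a large grid with an added universal node, so the tiling argument would have to change.
\end{itemize}

\end{document}
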